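\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title[Indecomposable $(m-1)$-positive maps]{Indecomposable $(m-1)$-positive linear maps from $M_m(\mathbb{C})$ to $M_n(\mathbb{C})$ exist for quasi-polynomial $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang, Leung and Tang proved that $2$-positivity implies decomposability for maps from $M_3(\C)$ to $M_3(\C)$, and asked what happens when the range is enlarged. We show that for every $m\ge3$ and every
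$n\ge\exp\big(C(\log m)^5(\log\log m)^2\big)$
there is an indecomposable $(m-1)$-positive map from $M_m(\C)$ to $M_n(\C)$. In these dimensions, therefore, $k$-positivity implies decomposability exactly when $k\ge m$. Equivalently, $\C^m\otimes\C^n$ carries a state with positive partial transpose whose Schmidt number has the largest possible value $m$. The states are explicit compressions of tensor powers of a qubit-qudit state.
\end{abstract}

\maketitle

\section{Introduction}

We write $M_n(\C)$ for the complex $n\times n$ matrices, $E_{ij}$ for the matrix units, and $B(M_m(\C),M_n(\C))$ for the linear maps between two matrix algebras. The symbols $id_k$ and $\tau_k$ stand for the identity and the transposition of $M_k(\C)$. Inner products are linear in the second variable.

\begin{defn}
A map $\phi\in B(M_m(\C),M_n(\C))$ is \emph{$k$-positive} if $id_k\otimes\phi$ preserves positive semi-definiteness, and \emph{$k$-copositive} if $\tau_k\otimes\phi$ does. It is \emph{completely (co)positive} if this holds for all $k$. Sums of one completely positive and one completely copositive map are called \emph{decomposable}.
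\end{defn}

Let $m\le n$. An $m$-positive map on $M_m(\C)$ is completely positive \cite{choi}. Thus $(m-1)$-positivity is the strongest of these conditions that might admit an indecomposable map. For $m=2$, Woronowicz \cite{wor} showed that it admits one exactly when $n\ge4$. Yang, Leung and Tang \cite{YLT} proved that it admits none when $m=n=3$, a result also obtained by Choi, and they asked about $(m,n)=(3,4)$. Recently Lee \cite{lee} and, independently, Diebra, Romero-Pallej\`a and Sanpera \cite{DRS} proved that it admits none when $m=n=4$. The general problem is to find how far such theorems extend.

\begin{quest}\label{q:main}
For which $n$ is every $(m-1)$-positive map in $B(M_m(\C),M_n(\C))$ decomposable?
\end{quest}

We shall work with the dual problem, which concerns states. Our states are non-zero positive semi-definite matrices, with no normalization of the trace.

\begin{defn}[\cite{TH}]
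The \emph{Schmidt rank} of $z\in\C^m\otimes\C^n$ is its rank as an $m\times n$ matrix. The \emph{Schmidt number} $SN(\rho)$ of a state $\rho$ is the least $k$ for which $\rho$ is a finite sum $\sum_\nu z_\nu z_\nu^*$ with all $z_\nu$ of Schmidt rank at most $k$. The state is \emph{PPT} if its partial transpose $\rho^\Gamma=(\tau_m\otimes id_n)(\rho)$ is positive semi-definite.
\end{defn}

Let $\mathbb V_k$ and $\mathbb T$ be the closed convex cones formed by zero together with the states of Schmidt number at most $k$ and the PPT states, respectively. Let $\mathbb P_k$ and $\mathbb D$ be the cones of $k$-positive and of decomposable maps. Under the pairing
\[
\Big\langle \sum_{i,j}E_{ij}\otimes A_{ij},\phi\Big\rangle=\sum_{i,j}\operatorname{Tr}\big(\phi(E_{ij})A_{ij}^t\big),
\]
both $(\mathbb V_k,\mathbb P_k)$ and $(\mathbb T,\mathbb D)$ are pairs of mutually dual cones (see \cite{EK,YLT}). Hence
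\begin{equation}\label{eq:dual}
\mathbb P_k\subseteq\mathbb D\quad\Longleftrightarrow\quad\mathbb T\subseteq\mathbb V_k .
\end{equation}
Question \ref{q:main} thus asks when $\C^m\otimes\C^n$ has no PPT state of Schmidt number $m$.

PPT states with Schmidt number proportional to the dimension were constructed by Huber, Lami, Lancien and M\"uller-Hermes \cite{HLLM}. Schmidt number three occurs in $\C^4\otimes\C^5$ \cite{KG} and in $\C^4\otimes\C^4$ \cite{singh}. The closest earlier result is due to Johnston and Lovitz \cite{JL}, who constructed PPT states with
\[
SN(\rho)\ge\left\lceil\frac{m+n-\sqrt{(m-n)^2+4(m+n-1)}}2\right\rceil .
\]
This bound reaches $m-1$ at $n=3m-4$, but it never reaches $m$, however large $n$ is.

We obtain the value $m$, with $n$ only quasi-polynomial in $m$. Let $N(m)$ be the least $n$ for which $B(M_m(\C),M_n(\C))$ contains an indecomposable $(m-1)$-positive map, and let $N(m)=\infty$ if there is no such $n$. The theorems quoted above say that $N(2)=4$, $N(3)\ge4$ and $N(4)\ge5$. We prove that
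\begin{equation}\label{eq:main}
N(m)\le\exp\big(C(\log m)^5(\log\log m)^2\big)\qquad(m\ge3)
\end{equation}
with an absolute constant $C$. In particular, a PPT state shared between $d$ qubits and polynomially many qubits can have Schmidt number $2^d$. We do not determine the exact growth of $N(m)$.

Section 2 constructs a family of qubit-qudit PPT states. Section 3 proves an inequality that holds for every vector of deficient Schmidt rank in the range of their tensor powers. Section 4 combines the two and proves \eqref{eq:main} (see Theorems \ref{thm:power} and \ref{thm:main}).

\section{A PPT state from a fractional Laplacian}

Our state will be the Gram matrix of vectors $b$ and $Tb$, where the operator $T$ satisfies $T^*T\ge TT^*$. The expression of this hyponormality condition by a $2\times2$ block matrix is classical \cite{MP}, and the parallel link between separability and normal extensions is studied in \cite{SKL}. We arrange that $T$ has many well separated spectral pieces, and that a sum of vectors, one from each piece, is unusually short. The choice was suggested by hyponormal operators whose spectrum is a union of small discs (see \cite{MP} for their general theory), but no result about them is needed.

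Fix $0<\delta\le1$ and integers $L\ge2$, $q\ge1$. Let
\[
\Omega=\{v'+\iu v'':v',v''\in\{1,\dots,L\}\}\subset\C .
\]
We denote by $e_v$ the indicator function of a point $v$, and by $\one_Q$ that of a set $Q$. Integrals in $\theta=(\theta_1,\theta_2)$ are taken over $(\mathbb R/2\pi\mathbb Z)^2$ with total mass one. Put
\[
\omega(\theta)=2-\cos\theta_1-\cos\theta_2,\qquad
\widehat f(\theta)=\sum_{v\in\Omega}f(v)e^{\iu(v'\theta_1+v''\theta_2)}\quad(f\in\C^\Omega).
\]

\begin{defn}\label{def:H}
Let $\cH_1$ be the space of functions of $(v,w)\in\Omega\times\C$ that are polynomials in $w$ of degree at most $q$. Its inner product is determined, for $f,g\in\C^\Omega$, by
\[
\langle fw^k,gw^l\rangle=
\begin{cases}
\delta^k k!\displaystyle\int\overline{\widehat f}\,\widehat g\,\omega^\delta\,d\theta,&k=l,\\[4pt]
0,&k\ne l.
\end{cases}
\]
Let $\cB_1$ be the subspace of functions of degree less than $q$. Define $T:\cB_1\to\cH_1$ by $(Tb)(v,w)=(v+w)b(v,w)$.
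\end{defn}

The inner product is positive definite because $\omega>0$ almost everywhere.

\begin{lem}\label{lem:norms}
The number $s=\|e_v\|^2$ is independent of $v$, and
\[
\varepsilon:=\frac{\|\one_\Omega\|^2}{sL^2}\le\Big(\frac2L\Big)^{\delta}.
\]
\end{lem}

\begin{proof}
We have $s=\int\omega^\delta d\theta$. The mean of $\log(1-\cos\theta_1)$ is $-\log2$, and $\omega\ge2\sqrt{(1-\cos\theta_1)(1-\cos\theta_2)}$. So $\int\log\omega\,d\theta\ge0$, and Jensen's inequality gives $s\ge1$.

By Parseval's identity, $L^{-2}|\widehat{\one_\Omega}|^2d\theta$ is a probability measure. Under it each $\cos\theta_j$ has mean $L(L-1)/L^2$, so $\omega$ has mean $2/L$. Concavity of $t\mapsto t^\delta$ now gives $\|\one_\Omega\|^2\le L^2(2/L)^\delta$.
\end{proof}

\begin{defn}
Put $n_0=qL^2$ and fix a basis $b_1,\dots,b_{n_0}$ of $\cB_1$. Let $\sigma=\sigma(\delta,L,q)$ be the state on $\C^2\otimes\C^{n_0}$ with entries
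\[
\sigma_{(i,\alpha),(j,\beta)}=\langle T^ib_\alpha,T^jb_\beta\rangle,\qquad i,j\in\{0,1\},\quad1\le\alpha,\beta\le n_0 .
\]
\end{defn}

\begin{thm}\label{thm:ppt}
The state $\sigma$ is PPT.
\end{thm}

\begin{proof}
The condition $\sigma^\Gamma\ge0$ says that
\begin{equation}\label{eq:hypo}
\|f_0\|^2+2\operatorname{Re}\langle Tf_0,f_1\rangle+\|Tf_1\|^2\ge0\qquad(f_0,f_1\in\cB_1).
\end{equation}
It is enough to prove this with $\omega^\delta$ replaced by the smooth weight $e^\psi$, where $\psi=\delta\log(\omega+t)$ and $t>0$, and then let $t\to0$. We use the commutator identity that underlies weighted estimates for $\bar\partial$ \cite{hor}.

Give the smooth functions on the torus the inner product of $L^2(e^\psi d\theta)$. Under the Fourier transform, multiplication by $v$ becomes $U=-\iu(\partial_1+\iu\partial_2)$. Integration by parts gives the formal adjoint and the commutator:
\[
U^*=-\iu\big(\partial_1-\iu\partial_2+(\partial_1\psi-\iu\partial_2\psi)\big),\qquad U^*U-UU^*=\Delta\psi .
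\]
Since $\Delta\omega=2-\omega$ and $|\nabla\omega|^2=\sum_j(1-\cos\theta_j)(1+\cos\theta_j)\le2\omega$, we have
\[
\Delta\psi=\delta\,\frac{(2-\omega)(\omega+t)-|\nabla\omega|^2}{(\omega+t)^2}
\ge\delta\,\frac{2t-\omega(\omega+t)}{(\omega+t)^2}\ge-\delta .
\]

On $\C[w]$, with orthogonal monomials and $\|w^k\|^2=\delta^kk!$, let $W$ be multiplication by $w$. Then $W^*=\delta\,d/dw$ and $W^*W-WW^*=\delta$.

The operator $T$ is a restriction of $U\otimes1+1\otimes W$, acting on the algebraic tensor product of these two spaces. We use the same letter for this extension. It satisfies
\[
T^*T-TT^*=(\Delta\psi+\delta)\otimes1\ge0 .
\]
The left side of \eqref{eq:hypo} equals $\|f_0+T^*f_1\|^2+\langle f_1,(T^*T-TT^*)f_1\rangle$, which is non-negative.
\end{proof}

\begin{exmp}
If the weight $\omega^\delta$ is replaced by $1$, then
\[
\|f\|^2=\sum_{v\in\Omega}\frac1{\pi\delta}\int_\C|f(v,w)|^2e^{-|w|^2/\delta}\,dA(w),
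\]
where $dA$ is area measure. The Gram matrix is then an integral of product states, one for each point $(v,w)$, and $\varepsilon=1$. The weight $\omega^\delta$ keeps the PPT property but makes $\varepsilon$ tend to zero as $L\to\infty$, for every fixed $\delta>0$.
\end{exmp}

\section{An inequality for multiaffine polynomials}

Fix $d\ge1$ and write $[d]=\{1,\dots,d\}$. We regard $\cH=\cH_1^{\otimes d}$ and $\cB=\cB_1^{\otimes d}$ as spaces of functions of $(v,w)\in\Omega^d\times\C^d$. Let $\cA$ be the $2^d$-dimensional space of \emph{multiaffine} polynomials on $\C^d$, that is, those of degree at most one in each variable. Define a linear map
\begin{equation}\label{eq:mu}
\mu:\cA\otimes\cB\to\cH,\qquad\mu(a\otimes b)(v,w)=a(v+w)\,b(v,w).
\end{equation}
In the monomial basis of $\cA$ and the product basis of $\cB$, the form $\|\mu(\cdot)\|^2$ has matrix $\sigma^{\otimes d}$, with the $d$ qubits grouped together. A vector of deficient Schmidt rank in the range of this matrix gives a functional on $\cH$ that vanishes on $\mu(a\otimes\cB)$ for some $a\ne0$. This section estimates such functionals, uniformly in $a$.

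For $f:\Omega^d\to\C$ and $J\subseteq[d]$, let $S_Jf:\Omega^{J^c}\to\C$ be obtained by summing $f$ over the coordinates in $J$. Thus $S_\emptyset f=f$, and $S_{[d]}f$ is a number. We write $\|\cdot\|_2$ for the unweighted $\ell^2$ norm.

Fix a non-zero $a\in\cA$ and put $\ell=1/(4d)$.

\begin{defn}[Dominant set]
For $u\in\Omega^d$, expand
\[
a(u+y)=\sum_{K\subseteq[d]}c_K(u)\prod_{i\in K}y_i .
\]
Choose a set $I(u)\subseteq[d]$ at which $K\mapsto|c_K(u)|\ell^{|K|}$ is maximal, and put
\[
Q_u=\{v\in\Omega^d: v_i\ne u_i\text{ for }i\in I(u),\ v_i=u_i\text{ for }i\notin I(u)\}.
\]
\end{defn}

Note that $c_{I(u)}(u)\ne0$. Also, $c_K$ is the mixed partial derivative of $a$ in the variables of $K$, so it does not depend on those variables.

\begin{lem}\label{lem:inj}
For every $J\subseteq[d]$, the projection $u\mapsto u_{J^c}$ is injective on $\{u\in\Omega^d:J\subseteq I(u)\}$.
\end{lem}

\begin{proof}
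Let $u,u'$ lie in this set and agree outside $J$. Then $c_K(u)=c_K(u')$ whenever $K\supseteq J$, and in particular for $K=I(u)$ and $K=I(u')$. So the two maxima are equal, and $I=I(u)$ is a maximizer at both points. For $i\in J$ we have
\[
c_{I\setminus\{i\}}(u')-c_{I\setminus\{i\}}(u)=c_I(u)\,(u_i'-u_i).
\]
By maximality, both terms on the left have modulus at most $\ell|c_I(u)|$. Hence $|u_i'-u_i|\le2\ell<1$, which forces $u_i'=u_i$.
\end{proof}

\begin{exmp}
Let $d=2$ and $a(y)=(y_1-\alpha)(y_2-\beta)$ with $\alpha,\beta\in\Omega$. The zero set is a pair of lines. At their intersection $I(u)=\{1,2\}$. At any other point of a line, $I(u)$ consists of the transversal direction. Off the lines, $I(u)=\emptyset$. In every case $Q_u$ misses both lines. A function $f$ supported on the lines therefore sums to zero over each $Q_u$, and this recovers $f$ from its partial sums. For instance,
\[
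f(\alpha,\beta)=(S_{\{1\}}f)(\beta)+(S_{\{2\}}f)(\alpha)-S_{\{1,2\}}f .
\]
\end{exmp}

The next theorem is a version of this recovery for an arbitrary $a$, with an error term that involves only high powers of $w$. Using multi-index notation, set
\[
\cK=\{k\in\{0,\dots,q\}^d:q\le|k|<q+d\},\qquad
\gamma_k=5\,(16d)^{|k|}\,\frac{|k|!}{k!}.
\]

\begin{thm}\label{thm:ineq}
Let $x$ be a linear functional on $\cH$ that vanishes on $\mu(a\otimes\cB)$ for some non-zero $a\in\cA$. Define $x_k:\Omega^d\to\C$ by $x_k(v)=x(e_vw^k)$. Then
\[
\|x_0\|_2\le\sum_{\emptyset\ne J\subseteq[d]}\|S_Jx_0\|_2
+\big(16(1+\log L)\big)^{d/2}\sum_{k\in\cK}\gamma_k\sum_{J\subseteq[d]}\|S_Jx_k\|_2 .
\]
\end{thm}

The proof needs an approximate inverse of $a$ on $Q_u$, which we estimate by Cauchy's method of majorants.

\begin{lem}\label{lem:div}
Let $u\in\Omega^d$ and $I=I(u)$. There is $b_u\in\cB$ such that $\mu(a\otimes b_u)(v,w)$ vanishes for $v\notin Q_u$ and equals
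\[
1-\sum_{k\in\cK}r_k(v)w^k,\qquad
r_k(v)=\sum_{\alpha\in\mathbb Z_{\ge0}^I}r_{k,\alpha}\prod_{i\in I}(v_i-u_i)^{-\alpha_i},
\]
for $v\in Q_u$. The numbers $r_{k,\alpha}$ may depend on $u$, and they satisfy $\sum_\alpha|r_{k,\alpha}|\le\gamma_k$.
\end{lem}

\begin{proof}
Write $c_K=c_K(u)$. For $v\in Q_u$ and $i\in I$, put $\zeta_i=(v_i-u_i)^{-1}$, so that $|\zeta_i|\le1$. Then $a(v+w)=c_I\,p(\zeta,w)\prod_{i\in I}\zeta_i^{-1}$, where
\[
p(\zeta,w)=\sum_{K\subseteq[d]}\frac{c_K}{c_I}
\prod_{i\in I\cap K}(1+\zeta_iw_i)\prod_{i\in I\setminus K}\zeta_i\prod_{i\in K\setminus I}w_i .
\]
For now we treat $\zeta$ and $w$ as indeterminates. For power series, write $f\ll g$ if each coefficient of $f$ is bounded in modulus by the corresponding coefficient of $g$. The choice of $I$ gives $|c_K/c_I|\le\ell^{|I\setminus K|}\ell^{-|K\setminus I|}$, and hence
\[
p\ll P:=\prod_{i\in I}(1+\zeta_iw_i+\ell\zeta_i)\prod_{i\notin I}(1+w_i/\ell).
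\]
Both $p$ and $P$ have constant term $1$. So the formal inverse of $p$ satisfies
\[
H:=\sum_{j\ge0}(1-p)^j\ll\sum_{j\ge0}(P-1)^j .
\]
Write $H=H'+H''$, where $H'$ collects the terms of total degree less than $q$ in $w$. Then $pH'=1-pH''$. As a polynomial in $w$, the left side has degree at most $q$ in each variable and total degree less than $q+d$. All terms of $pH''$ have total degree at least $q$ in $w$. Therefore we may write
\[
pH''=\sum_{k\in\cK}\sum_\alpha r_{k,\alpha}\zeta^\alpha w^k\ll P\sum_{j\ge0}(P-1)^j .
\]

To sum over $\alpha$, set every $\zeta_i$ equal to $1$ in the majorant. With $t=w_1+\dots+w_d$ we have
\[
P(1,w)\ll\prod_{i=1}^de^{\ell+w_i/\ell}=e^{1/4+4dt}=:G(t).
\]
Thus $\sum_\alpha|r_{k,\alpha}|$ is at most the coefficient of $w^k$ in $g(t)=G(t)\sum_{j\ge0}(G(t)-1)^j$. The series $g$ has non-negative coefficients. At $t=1/(16d)$ we have $G=e^{1/2}<5/3$, and so $g=G/(2-G)<5$. The coefficient of $t^j$ in $g$ is therefore at most $5(16d)^j$, and that of $w^k$ is at most $\gamma_k$.

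The same majorant shows that the coefficient of each $w^k$ in $H$ is a series in $\zeta$ that converges absolutely when all $|\zeta_i|\le1$. We may thus substitute $\zeta_i=(v_i-u_i)^{-1}$ and take
\[
b_u(v,w)=c_I^{-1}H'(\zeta,w)\prod_{i\in I}\zeta_i\quad(v\in Q_u),\qquad b_u(v,w)=0\quad(v\notin Q_u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Fix $u\in\Omega^d$ and let $I=I(u)$. Since $x(\mu(a\otimes b_u))=0$,
\[
\sum_{v\in Q_u}x_0(v)=R(u):=\sum_{k\in\cK}\sum_{v\in Q_u}r_k(v)x_k(v).
\]
The function $\one_{Q_u}$ is the tensor product of the factors $\one_\Omega-e_{u_i}$ for $i\in I$ and $e_{u_i}$ for $i\notin I$. So the left side equals $\sum_{J\subseteq I}(-1)^{|I\setminus J|}(S_Jx_0)(u_{J^c})$. Isolating the term $J=\emptyset$ gives
\[
|x_0(u)|\le\sum_{\emptyset\ne J\subseteq I(u)}|(S_Jx_0)(u_{J^c})|+|R(u)|.
\]
By Lemma \ref{lem:inj}, for fixed $J$ each point of $\Omega^{J^c}$ occurs here for at most one $u$. Hence
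\begin{equation}\label{eq:first}
\|x_0\|_2\le\sum_{J\ne\emptyset}\|S_Jx_0\|_2+\|R\|_2 .
\end{equation}

It remains to bound $R$. Put $\lambda=\sqrt{8(1+\log L)}$. Given $u$, a multi-index $\alpha$ and $i\in I$, define $g_i:\Omega\to\C$ by $g_i(u_i)=0$ and $g_i(v_i)=(v_i-u_i)^{-\alpha_i}$ elsewhere. If $\alpha_i=0$, then $g_i=\one_\Omega-e_{u_i}$. If $\alpha_i\ge1$, then
\[
\|g_i\|_2^2\le\sum_{j=1}^{L-1}\frac{8j}{j^2}\le\lambda^2,
\]
because $8j$ lattice points lie at sup-norm distance $j$ from $u_i$. In both cases $g_i=t_i\one_\Omega+g_i'$, with $t_i\in\{0,1\}$ and $\|g_i'\|_2\le\lambda$.

For $J\subseteq I(u)$, let $h_{k,J}(u)$ be the $\ell^2$ norm of $S_Jx_k$ on the slice of $\Omega^{J^c}$ where the coordinates outside $I(u)$ equal those of $u$. For other $J$, put $h_{k,J}(u)=0$. Expanding $\prod_{i\in I}(t_i\one_\Omega+g_i')$ and applying the Cauchy--Schwarz inequality to each term gives
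\[
\Big|\sum_{v\in Q_u}x_k(v)\prod_{i\in I}(v_i-u_i)^{-\alpha_i}\Big|\le\lambda^d\sum_Jh_{k,J}(u).
\]
The right side does not depend on $\alpha$. By Lemma \ref{lem:div}, therefore,
\[
|R(u)|\le\lambda^d\sum_{k\in\cK}\gamma_k\sum_Jh_{k,J}(u).
\]
Lemma \ref{lem:inj}, applied with the set $I$, shows that distinct points $u$ with the same dominant set $I$ give disjoint slices. There are at most $2^d$ dominant sets, so $\|h_{k,J}\|_2\le2^{d/2}\|S_Jx_k\|_2$. Consequently
\[
\|R\|_2\le(2\lambda^2)^{d/2}\sum_{k\in\cK}\gamma_k\sum_J\|S_Jx_k\|_2,
\]
and \eqref{eq:first} completes the proof.
\end{proof}

\section{Maximal Schmidt number and indecomposable maps}

Given $d\ge1$, we now choose the parameters of Section 2 as follows:
\begin{equation}\label{eq:par}
\kappa=30+\lceil5\log_2d\rceil,\qquad q=\kappa d,\qquad
\delta=\frac1{2^{13}qd^3},\qquad L=2\,(4d)^{2/\delta}.
\end{equation}
Then $L$ is an integer. For an absolute constant $C_0$, the dimension $n_0=qL^2$ satisfies
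\begin{equation}\label{eq:n0}
\log n_0\le C_0\,d^4(\log2d)^2 .
\end{equation}

\begin{thm}\label{thm:power}
Let $\sigma$ be the PPT state on $\C^2\otimes\C^{n_0}$ with the parameters \eqref{eq:par}. Then $SN(\sigma^{\otimes d})=2^d$. More generally, let $2\le m\le2^d$ and let $X:\C^m\to(\C^2)^{\otimes d}$ be injective. Then
\[
\rho=(X\otimes1)^*\sigma^{\otimes d}(X\otimes1)
\]
is a PPT state on $\C^m\otimes\C^{n_0^d}$ with $SN(\rho)=m$.
\end{thm}

\begin{proof}
Theorem \ref{thm:ppt} gives $\rho^\Gamma=(\overline X\otimes1)^*(\sigma^\Gamma)^{\otimes d}(\overline X\otimes1)\ge0$. Use $X$ to identify $\C^m$ with a subspace $\cA'\subseteq\cA$. Then $y^*\rho y=\|\mu(y)\|^2$ for $y\in\cA'\otimes\cB$.

Suppose that $\rho=\sum_\nu z_\nu z_\nu^*$ with every $z_\nu$ of Schmidt rank less than $m$. Since $\sum_\nu|z_\nu^*y|^2=\|\mu(y)\|^2$, the formula $x_\nu(\mu(y))=z_\nu^*y$ defines a linear functional on $\cH'=\mu(\cA'\otimes\cB)$. The rank condition gives a non-zero $a_\nu\in\cA'$ such that $x_\nu$ vanishes on $\mu(a_\nu\otimes\cB)$.

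Extend each $x_\nu$ by zero on the orthogonal complement of $\cH'$ in $\cH$. Add to the family the functionals $\langle f,\cdot\rangle$, where $f$ runs through an orthonormal basis of that complement. These vanish on all of $\cH'$. We obtain a finite family, still denoted by $(x_\nu)$, to each member of which Theorem \ref{thm:ineq} applies, and for which
\[
\sum_\nu|x_\nu(f)|^2=\|f\|^2\qquad(f\in\cH).
\]
The value of $S_Jx_{\nu,k}$ at $u\in\Omega^{J^c}$ is $x_\nu\big((\one_{\Omega^J}\otimes e_u)w^k\big)$. Summing over $\nu$ and $u$, and using the tensor product form of the norm, we find
\[
\sum_\nu\|S_Jx_{\nu,k}\|_2^2=(sL^2)^d\,\varepsilon^{|J|}\,\delta^{|k|}k!\,.
\]
Take the $\ell^2$ norm over $\nu$ in Theorem \ref{thm:ineq}, apply the triangle inequality, and divide by $(sL^2)^{d/2}$. This gives
\begin{equation}\label{eq:final}
1\le(1+\sqrt\varepsilon)^d-1+(1+\sqrt\varepsilon)^d\big(16(1+\log L)\big)^{d/2}\sum_{k\in\cK}\gamma_k\sqrt{\delta^{|k|}k!}\,.
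\end{equation}
We estimate the three quantities on the right.

First, Lemma \ref{lem:norms} and \eqref{eq:par} give $\sqrt\varepsilon\le1/(4d)$. Hence $(1+\sqrt\varepsilon)^d\le e^{1/4}<1.3$.

Second, $\log(4d)\le2d$ gives $1+\log L\le8d/\delta=2^{16}\kappa d^5$. Since $\kappa\le2^\kappa$ and $2^{30}d^5\le2^\kappa$, we obtain
\[
\big(16(1+\log L)\big)^{d/2}\le(2^{-10}4^\kappa)^{d/2}=2^{q-5d}.
\]

Third, let $q\le j<q+d$. As $d\le q$, we have $j!\le(2q)^j$, and the number of multi-indices with $|k|=j$ is at most $2^{j+d}\le4^j$. Also $\sum_{|k|=j}j!/k!=d^j$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{|k|=j}\gamma_k\sqrt{\delta^jk!}
&=5\,(16d\sqrt\delta)^j\sqrt{j!}\sum_{|k|=j}\sqrt{j!/k!}\\
&\le5\,(16d\sqrt\delta)^j(2q)^{j/2}(4d)^{j/2}
=5\,(2^{11}\delta qd^3)^{j/2}=5\cdot2^{-j}.
\end{align*}
The sum over $\cK$ is therefore at most $10\cdot2^{-q}$.

With these bounds, \eqref{eq:final} yields $1\le0.3+13\cdot2^{-5d}\le0.3+13/32<1$. This contradiction shows that $SN(\rho)=m$.
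\end{proof}

We can now answer Question \ref{q:main} for all $n$ beyond a quasi-polynomial bound.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. If $m\ge3$ and
\[
n\ge\exp\big(C(\log m)^5(\log\log m)^2\big),
\]
then $\C^m\otimes\C^n$ carries a PPT state of Schmidt number $m$, and $B(M_m(\C),M_n(\C))$ contains an indecomposable $(m-1)$-positive map.
\end{thm}

\begin{proof}
Take $d=\lceil\log_2m\rceil$. By \eqref{eq:n0}, $\log(n_0^d)\le C_0d^5(\log2d)^2$, so $n_0^d\le n$ for a suitable $C$. Embedding $\C^{n_0^d}$ in $\C^n$ changes neither the PPT property nor the Schmidt number of the state in Theorem \ref{thm:power}. Thus $\mathbb T\not\subseteq\mathbb V_{m-1}$, and \eqref{eq:dual} gives $\mathbb P_{m-1}\not\subseteq\mathbb D$.
\end{proof}

\begin{cor}
For $m,n$ as in Theorem \ref{thm:main} and $k\ge1$, the following are equivalent:
\begin{enumerate}
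\item every $k$-positive map in $B(M_m(\C),M_n(\C))$ is decomposable;
\item every $k$-copositive map in $B(M_m(\C),M_n(\C))$ is decomposable;
\item every $k$-positive map in $B(M_n(\C),M_m(\C))$ is decomposable;
\item $k\ge m$.
\end{enumerate}
\end{cor}

\begin{proof}
Composition with $\tau_m$ exchanges $k$-positivity and $k$-copositivity, and it preserves decomposability. Taking adjoints preserves both $k$-positivity and decomposability. So (1), (2) and (3) are equivalent. If $k\ge m$, then $k$-positive maps on $M_m(\C)$ are completely positive \cite{choi}. If $k<m$, then the map of Theorem \ref{thm:main} violates (1).
\end{proof}

\begin{rem}
For $m=3$ we obtain indecomposable $2$-positive maps from $M_3(\C)$ to $M_n(\C)$ for all large $n$. Such a map is not atomic, since an atomic map is by definition not a sum of a $2$-positive and a $2$-copositive map. Hence both the decomposability theorem of \cite{YLT} and its corollary that indecomposable maps on $M_3(\C)$ are atomic need a bound on the size of the range.
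\end{rem}

\begin{rem}
The proofs in \cite{YLT,lee,DRS} reduce one tensor factor to dimension two. In terms of states, they use the existence of a separable compression to $\C^2\otimes\C^n$. The case $m=2$ of Theorem \ref{thm:power} shows that every such compression of $\sigma^{\otimes d}$ is entangled.
\end{rem}

The constants in \eqref{eq:par} are very large, so the construction gives no information about small pairs such as $(3,4)$, or about the case $m=n$. We also have no lower bound close to \eqref{eq:main}, and we have been unable to settle the following.

\begin{quest}
Is $N(m)$ bounded by a polynomial in $m$?
\end{quest}

\end{document}
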